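\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\CW{\mathcal W}
\def\CC{\mathcal C}
\def\bd{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\D{\Delta}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Essential spun normal surfaces with prescribed boundary]
{Spun normal surface theory:\\ essential surfaces with prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Rubinstein proved that the boundary map on formal spun normal surfaces has image of finite index. We replace formal solutions by connected, immersed, essential surfaces and determine their boundaries exactly. In an orientable cusped hyperbolic 3--manifold, a collection of peripheral curves is the boundary of such an oriented surface if and only if it is null-homologous and has an even number of double points. The surface can be chosen spun normal in any ideal triangulation with essential edges, with prescribed spinning directions. When the first homology has no 2--torsion, it follows that the whole image of the boundary map is realised by essential surfaces. We also compute this image for non-orientable manifolds. The figure--8 knot complement and the Gieseking manifold serve as examples.
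\end{abstract}

\maketitle

\section{Introduction}

Thurston's spun normal surfaces describe surfaces with boundary by finitely many coordinates in an ideal triangulation. Kang and Rubinstein \cite{KR} attached a boundary homology class to each solution of the $Q$--matching equations of Tollefson \cite{To}. Their main theorem says that the classes of the integer solutions form a subgroup of finite index. Tillmann \cite{Ti} extended this to arbitrary vertex links, and corrected the dimension count and the target of the map for non-orientable links. For orientable manifolds with torus boundary, Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR} identified the subgroup, using work of Neumann \cite{Ne}. It consists of the classes which bound mod 2.

These results concern formal solutions, and the resulting surfaces may be branched or compressible. One aim of \cite{KR} was to study the boundary slopes of immersed \emph{essential} surfaces. Here the general existence theorems produce multiples of a given curve. Following examples of Baker \cite{Ba} and Maher \cite{Mah}, Baker and Cooper \cite[Section 9]{BC} showed that in a one-cusped hyperbolic manifold, each non-zero class in some finite index subgroup is represented by an essential surface with two boundary components. Przytycki and Wise \cite[Proposition 4.6]{PW} realised a multiple of every slope for any number of cusps, and Cooper and Futer \cite{CF} did so with quasi-Fuchsian surfaces. In this paper, we prescribe the boundary curves themselves, including their number and their multiplicities.

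Throughout, $N$ is a compact connected 3--manifold whose boundary consists of $c\ge1$ tori or Klein bottles, $M$ is its interior and $\G$ is an ideal triangulation of $M$. We identify $\bd N$ with the union of the vertex linking surfaces. The edges of $\G$ are \emph{essential} if none can be homotoped into a cusp. Every cusped hyperbolic manifold has such a triangulation (see \cite{Wa}). Homology has integer coefficients unless others are shown.

Suppose for the rest of this introduction that $N$ is orientable, and fix flat metrics on its boundary tori. A \emph{curve} is a non-zero class $\g\in H_1(T)$, where $T$ is a boundary torus. It need not be primitive. Let $T_\g$ be the cylinder which covers $T$ and has fundamental group generated by $\g$. It is tiled by the normal triangles of the vertex link. A closed geodesic divides $T_\g$ into two halves, and a \emph{spinning direction} for $\g$ is a choice of one half.

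\begin{df}
An \emph{essential surface} is a proper immersion in $N$ of a compact connected surface of negative Euler characteristic, which is injective on $\pi_1$ and takes no essential arc to an arc homotopic rel endpoints into $\bd N$. Its boundary circles are required to be regularly homotopic in $\bd N$ to closed geodesics.

An \emph{immersed spun normal surface} is an immersion in $M$, without branch points, which meets the tetrahedra in normal triangles and quadrilaterals. It must consist of a compact \emph{core} and finitely many \emph{ends}, each of which is, up to normal homotopy, a half of some cylinder $T_\g$. We regard the core as properly immersed in $N$, and call the surface \emph{essential} if its core is.
\end{df}

The condition on boundary circles is automatic for cores, and for surfaces which lift to embeddings in a covering space. An end along $\g$ contributes $\g$ or $-\g$ to the boundary map, according to its spinning direction. Put
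$$L=\ker\big(H_1(\bd N)\to H_1(N)\big),\qquad K=\ker\big(H_1(\bd N)\to H_1(N;\Z_2)\big).$$
For $x\in H_1(\bd N)$, let $q(x)$ be the number of tori on which $x$ is not divisible by $2$.

Our main result is Theorem \ref{main}. \emph{If $M$ is hyperbolic, then curves $\g_1,\dots,\g_n$ with sum $x$ form the boundary of an oriented essential surface if and only if $x\in L$ and $n\equiv q(x)$ mod $2$. If $\G$ has essential edges, the surface can be chosen spun normal, with any given spinning directions.} The congruence says that the curves have an even number of double points. If $H_1(N)$ has no 2--torsion and non-orientable surfaces are allowed, the same holds with $K$ in place of $L$. In that case every class in the image of the boundary map comes from an essential spun normal surface. For example, a slope $a/b$ of a hyperbolic knot in $S^3$ is the entire boundary of an essential surface exactly when $a$ is even. Before this, in Section \ref{sec2}, we compute the image of the boundary map for all $N$. Only the non-orientable case of that computation is new.

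The proof of the main theorem computes the group of curves modulo boundaries of quasi-Fuchsian surfaces. This is in the spirit of the panted cobordism groups of Liu and Markovic \cite{LM} and Sun \cite{Su}, where an extra $\Z_2$ also appears. Our method is different, and rests on virtual retractions. Unwanted boundary curves are removed in pairs by the tubing construction of Freedman and Freedman \cite{FF}, as developed in \cite{CL,BC}. Fibres are handled by the cut and cross-join construction of Cooper, Long and Reid \cite{CLR}. We also need an immersed version of the spinning theorem of Thurston and Walsh \cite{Wa}. A result of this kind was announced in \cite{KR}, and we give a short proof of the case required.

\section{The image of the boundary map}\label{sec2}

In this section, $N$ may be non-orientable and $\G$ is arbitrary. We first express the boundary map in cohomology, where no orientations are needed, and then find its image.

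Let $x$ assign an integer to each quadrilateral type. The triangles of $\bd N$ correspond to pairs $(\D,A)$, where $A$ is a vertex of a tetrahedron $\D$. If a face $ABC$ of $\D$ is glued to a face $A'B'C'$ of $\D'$, then $(\D,A)$ and $(\D',A')$ share a side. Let $Q$ be the quadrilateral type in $\D$ with an arc in $ABC$ cutting off $A$, and define $Q'$ in $\D'$ likewise. Define a cochain $b_x$ on the dual cell structure of $\bd N$ by giving the value $x(Q)-x(Q')$ to the dual edge from $(\D,A)$ to $(\D',A')$.

The $Q$--matching equation of an edge of $\G$ says that $b_x$ sums to zero around either end of that edge. So the group $\CW$ of integer solutions consists of those $x$ for which $b_x$ is a cocycle. The boundary map is
$$\bd\colon\CW\to H^1(\bd N),\qquad \bd x=[b_x].$$
For orientable $N$ this is Poincar\'e dual, up to a global sign, to the map of \cite{KR}.

\begin{thm}\label{image}
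A class $b\in H^1(\bd N)$ lies in $\bd\CW$ if and only if its reduction mod $2$ extends over $N$. The index of $\bd\CW$ is $2^{c-\kappa}$, where $\kappa$ is the dimension of the space of classes in $H^1(\bd N;\Z_2)$ which extend over $N$ and are sums of orientation classes of Klein bottle components.
\end{thm}

\begin{proof}
Place the corners of all normal disks at the midpoints of the edges. The triangles then define a map $\bd N\to N$ homotopic to the inclusion. For $x\in\CW$, the mod 2 boundary of the chain $\sum x(Q)Q$ is the image of the 1--cycle dual to $b_x$. So this cycle vanishes in $H_1(N;\Z_2)$. By duality, $\bd x$ mod 2 extends over $N$.

Conversely, decompose $N$ into truncated tetrahedra, and represent $b$ by an integer cocycle on the edges of $\bd N$. Extend its reduction to a mod 2 cocycle on $N$, and lift the values on the edges $E$ of $\G$ to integers $w(E)$. For each truncated tetrahedron $\D$, choose an integer function $f_\D$ on its twelve vertices with $\delta f_\D=b$ on its four small triangles. Write $A_B$ for the vertex at the $A$ end of the edge $AB$, and put
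$$w_\D(AB)=w(AB)+f_\D(A_B)+f_\D(B_A).$$
By the mod 2 cocycle condition on the hexagons, these weights have even sum around each face.

Such weights are the edge weights of an integer combination of normal disks in $\D$. Indeed, their parities are those of a triangle, a quadrilateral or the empty set. Also, the triangles at $A$ and $B$, minus the quadrilateral missing $AB$, have weight $2$ on $AB$ and $0$ elsewhere. Choose such a combination in each tetrahedron, with quadrilateral coordinates $x$ and triangle coordinates $t$. Counting the arcs in $ABC$ which cut off $A$ gives
$$t(\D,A)+x(Q)=\tfrac12\big(w_\D(AB)+w_\D(AC)-w_\D(BC)\big).$$
The difference $f_\D-f_{\D'}$ is a constant $m_A$ on the common side of $(\D,A)$ and $(\D',A')$, and similarly at $B$ and $C$. So $w_\D(AB)-w_{\D'}(A'B')=m_A+m_B$. Subtracting the two arc counts,
$$x(Q)-x(Q')=m_A+t(\D',A')-t(\D,A).$$
The sum of the constants $m_A$ along a closed dual path is the value of $b$ on that path. Hence $b_x$ is a cocycle representing $b$.

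Finally, consider the cup product form on $H^1(\bd N;\Z_2)$, a space of dimension $2c$. The subspace $E$ of extendable classes is its own annihilator. The subspace $V$ of reductions of integer classes has as annihilator the span of the orientation classes of the Klein bottles. So $\dim(V+E)=2c-\kappa$, and the index is $|(V+E)/E|=2^{c-\kappa}$.
\end{proof}

\noindent{\bf Remark}\quad For orientable $N$, the image is $K$ and has index $2^c$, as in \cite{GHHR}. In all cases the solutions can be made non-negative by adding tetrahedral solutions, which does not change $b_x$.

\section{Tubing and spinning quasi-Fuchsian surfaces}\label{sec3}

In this section and the next two, $N$ is orientable and $M$ has a complete hyperbolic metric of finite volume. We collect the covering arguments needed later. Then we show that quasi-Fuchsian surfaces can be joined along their boundaries and put into spun normal form.

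Let $G=\pi_1N$ act on $\HH^3$. Regard $N$ as the complement of disjoint open horoball neighbourhoods of the cusps, so that curves are Euclidean translation vectors. A \emph{cusp point} is a parabolic fixed point of $G$. A \emph{QF surface} will mean an oriented essential surface with non-empty boundary, whose group $H$ is quasi-Fuchsian and has no accidental parabolics. We take it to have geodesic boundary and to lift to an embedding in the cover $N_H$ with group $H$. We use three known results.

\begin{itemize}
\item[(A)] A finitely generated subgroup $H$ of $G$ is either geometrically finite or a virtual fibre group \cite{Ag,CG,Ca}. The latter means that a finite index subgroup of $H$ is the group of a fibre in a finite cover. If $H$ is geometrically finite, there is a finite cover $N'$ with $H\subset\pi_1N'$ and a retraction $\pi_1N'\to H$ (\cite{Wi} and \cite[Theorem 1.3]{CDW}). Fibre groups are free, so this applies whenever $H$ contains $\Z^2$.
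\item[(B)] An embedded oriented essential surface without accidental parabolics is quasi-Fuchsian, a fibre or a semi-fibre (Thurston and Bonahon \cite{Bo}).
\item[(C)] Given finitely many slopes on $\bd N$, there is a connected QF surface having a non-zero multiple of each of them among its boundary curves \cite[Theorem 1.5]{CF}.
\end{itemize}

We add an observation about the retractions in (A).
\begin{itemize}
\item[$(*)$] If $P\cong\Z^2$ is its own centraliser in $H$, then $P$ is the group of a boundary torus of $N'$.
\end{itemize}
Indeed, $P$ has finite index in such a group $P'$, and the retraction maps $P'$ into the centraliser of $P$. So $P'$ retracts to $P$. The kernel is finite, hence trivial.

\begin{lem}\label{covers}
Let $\a_1,\dots,\a_r$ be boundary curves of a QF surface $S$, with repetitions allowed, and let $k_1,\dots,k_r$ be positive integers. Some connected finite cover of $S$ has distinct boundary circles representing $k_1\a_1,\dots,k_r\a_r$.
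\end{lem}

\begin{proof}
In the non-abelian free group $\pi_1S$, choose conjugates of the elements $\a_i^{k_i}$ whose axes are far apart. They freely generate a subgroup, which is a free factor of a finite index subgroup by Hall's theorem \cite{Ha}. In the latter group they are not proper powers and are pairwise non-conjugate. So they represent distinct boundary circles of the corresponding cover.
\end{proof}

\begin{lem}\label{extra}
Let $H\subset G$ be geometrically finite and of infinite index. There is a finite cover $N'$, with a boundary torus $T_0$, such that $\pi_1N'$ contains the free product $H*\pi_1T_0$ and retracts to it. In particular, no non-trivial element of $H$ is conjugate in $\pi_1N'$ into $\pi_1T_0$.
\end{lem}

\begin{proof}
Choose a cusp point $v$ in the domain of discontinuity of $H$, and a disk around $v$ disjoint from its other $H$--translates. The stabiliser of $v$ has a finite index subgroup $P_0$ whose non-trivial elements map the exterior of the disk into the disk. By ping-pong, $H$ and $P_0$ generate $H*P_0$. Now apply (A) and $(*)$. The last assertion holds in the free product, and so follows by retracting.
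\end{proof}

Next, take finitely many QF surfaces $S_j$. Form a connected space $Y$, mapped to $N$, by the following operations, using each boundary circle at most once.
\begin{itemize}
\item Join two circles, with curves $\g$ and $\pm\g$ on a torus $T$, by a \emph{tube}. This is an annulus which lifts to an embedded annulus in $T_\g$. Its \emph{width} is the width of the lift.
\item Attach to a circle, with curve $\a$ on $T$, the \emph{torus} which covers $T$ and has group generated by $\a$ and a second curve $\b$. Its \emph{width} is the distance from $\b$ to the line $\R\a$.
\end{itemize}
Call the tubes, the tori and the unused boundary circles the \emph{peripheral pieces} of $Y$. The next lemma is a form of the combination theorems in \cite{CL,BC}.

\begin{lem}\label{combine}
There is a constant $D$, depending only on the $S_j$, with the following property. If all widths are at least $D$, then $\pi_1Y\to G$ is injective, and distinct lifts of peripheral pieces to the universal cover of $Y$ map to distinct horospheres.
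\end{lem}

\begin{proof}
For a cusp point $v$, let $|u-u'|_v$ be Euclidean distance on the boundary of upper half space, normalised so that $v=\infty$ and its horosphere has height one. The horoball at another cusp point $v'$ has Euclidean diameter $\delta\le1$. Changing coordinates by $z\mapsto\delta/(z-v')$ shows that
\begin{equation}\label{invert}
|u-v'|_v\,|u-v|_{v'}=\delta\le1\qquad(u\ne v,v').
\end{equation}

Suppose a lift of $S_j$ to $\HH^3$ has a boundary line $\ell$ on the horosphere at $v=\infty$. Its limit set, with $v$ removed, is compact modulo translation along $\ell$. So it lies within a distance $w$ of the vertical projection of $\ell$. One constant $w$ serves for all $j$ and $\ell$. Put $D=2w+2$.

The universal cover of $Y$ is a tree of lifts of surfaces and lifts of peripheral pieces. Follow a reduced path in this tree between two different peripheral lifts. Let $v_1,\dots,v_m$ be the cusp points of the peripheral lifts along it. Then $v_i\ne v_{i+1}$, because the $S_j$ are essential. For $1<i<m$, the two adjacent surfaces meet the horosphere at $v_i$ in parallel lines at least $D$ apart. Hence $|v_{i+1}-v_{i-1}|_{v_i}\ge2$.

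We claim that $v_m\ne v_i$ and $|v_m-v_{i+1}|_{v_i}\le1$ for all $i<m$. This is clear for $i=m-1$. If it holds for $i+1$, then $|v_m-v_i|_{v_{i+1}}\ge2-1=1$, and \eqref{invert} gives it for $i$. So $v_m\ne v_1$, which is the second assertion. It follows that the kernel of $\pi_1Y\to G$ preserves every peripheral lift. The group of a peripheral piece injects, so the kernel is trivial.
\end{proof}

\begin{lem}\label{spin}
Suppose that $\G$ has essential edges. Let $S$ be a QF surface, with a spinning direction chosen for each boundary circle. Then $S$ is properly homotopic to the core of an immersed spun normal surface with these spinning directions.
\end{lem}

\begin{proof}
Let $H=\pi_1S$, and lift $\G$ to the cover $M_H$. The surface $S$ is embedded in $N_H$, and its boundary circles lie on distinct cylinders of $\bd N_H$. Attach the chosen halves of these cylinders, to get a properly embedded, two-sided, incompressible surface $\Sigma_0\subset M_H$. We may assume it is transverse to the 2--skeleton.

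Only finitely many edges of $M_H$ have both ends on these cylinders. To see this, replace each edge of $\G$ by the homotopic geodesic, which exists since the edge is essential. Mark a point of $N$ on each of these geodesics. An edge of the kind in question lifts to a geodesic with both endpoints in the limit set of $H$. So its marked point lies in the intersection of $N_H$ with the convex core of $M_H$. This set is compact, and contains only finitely many lifts of the marked points.

Also, only finitely many edges meet $S$. Therefore all but finitely many edges meet $\Sigma_0$ at most once. For a transverse surface $\Sigma$ obtained from $\Sigma_0$ by a compactly supported isotopy, the sum
$$\sum_E\big\lfloor\,|\Sigma\cap E|/2\,\big\rfloor$$
over all edges $E$ of $M_H$ is thus a non-negative integer. Choose $\Sigma$ to minimise this sum, and then to minimise the number of its circles of intersection with the faces.

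If $\Sigma$ were not normal, one of the usual normalisation moves would apply. Since $\Sigma$ is incompressible and $M_H$ is irreducible, the move is a compactly supported isotopy. It increases no number $|\Sigma\cap E|$, and it either removes a circle of intersection or decreases some $|\Sigma\cap E|$. Any such decrease is even, so minimality is contradicted. Hence $\Sigma$ is normal. It agrees with $\Sigma_0$ outside a compact set, and its projection to $M$ is the required surface.
\end{proof}

\section{Relations between boundary curves}\label{sec4}

In this section, we study curves modulo the boundaries of QF surfaces. Let $\Omega$ be the abelian group with a generator $\cl\g$ for each curve, subject only to the relations $\cl{-\g}=-\cl\g$. Let $\CC$ be its quotient by the elements $\sum\cl{\a_i}$, where $\a_1,\dots,\a_r$ is the oriented boundary of a QF surface. We will show that $\g\mapsto\cl\g\in\CC$ is additive up to a single element of order at most two.

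The relations come from homology classes in finite covers $N'$. A curve on $\bd N'$ will be denoted by the same symbol as its image on $\bd N$. Call a class in $H_2(N',\bd N')$ \emph{fibred} if it is a non-zero multiple of the class of a fibre. A class whose boundary vanishes on some torus is not fibred.

\begin{lem}\label{nonfibred}
Suppose that $z\in H_2(N',\bd N')$ is not fibred. Write $\bd z=\sum m_i\g_i$, where $m_i>0$ and the $\g_i$ are primitive classes on distinct tori of $\bd N'$. Then $\sum m_i\cl{\g_i}=0$ in $\CC$, and each $\g_i$ is a boundary curve of a QF surface.
\end{lem}

\begin{proof}
Assume $z\neq0$. Oriented embedded surfaces of non-negative Euler characteristic are null-homologous, as $N'$ is hyperbolic. So $z$ is represented by an oriented embedded surface $S$ whose components all have $\chi<0$. Choose $S$ to minimise $|\chi(S)|$, and then to maximise the number of boundary circles, which is at most $3|\chi(S)|$. The components are then essential.

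Suppose there is an accidental parabolic. The annulus theorem gives an embedded annulus, with interior disjoint from $S$, which joins an essential non-peripheral circle of $S$ to a circle in $\bd N'-\bd S$ (compare \cite{CL}). Surgery along it preserves $z$ and $\chi(S)$, creates no component with $\chi\ge0$, and adds two boundary circles. This is impossible.

If a component were a fibre or a semi-fibre, all other components would be parallel to it, and $z$ would be fibred or zero. So by (B), the components with boundary project to QF surfaces in $N$. On each torus, $\bd S$ consists of parallel simple closed curves. After cancelling those with opposite orientations, we are left with $m_i$ copies of each $\g_i$.
\end{proof}

The fibred classes need a separate argument. The construction below is that of \cite{CLR}, carried out along arcs. Fixed points are used in a similar way to exclude virtual fibres in \cite{Mas}.

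\begin{lem}\label{fibred}
Every $x\in L$ is the sum of the boundary curves of a finite family of QF surfaces.
\end{lem}

\begin{proof}
The classes with this property form a subgroup of $L=\bd H_2(N,\bd N)$. By Lemma \ref{nonfibred}, we need only treat $x=\bd[F]$, where $F$ is a connected fibre of $N$. We will show that for every large $d$, the class $d[F]$ is the image of a non-fibred class in a finite cover. Lemma \ref{nonfibred}, applied for $d$ and $d+1$, then finishes the proof.

Give the interior of $F$ a hyperbolic metric of finite area, and put $\Pi=\pi_1F$. The lifts of the powers of the monodromy define an action of $G$ on the circle $\bd\HH^2$, which extends the action of $\Pi$ and permutes its parabolic points. The monodromy is pseudo-Anosov. So some $g\in G$ has exactly four fixed points on the circle, alternately attracting and repelling. One takes a lift of a suitable power which fixes a regular periodic point; see \cite{HT}.

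Let $p$ be an attracting fixed point of $g$, and let $J$ be the open interval complementary to the closure of its basin. Join two parabolic points in the basin, one on each side of $p$, by a geodesic $a$, and put $a'=ga$. Let $I$ be the open interval cut off by $a$ which does not contain $p$. Then $J\subset g^{-j}I$ for all $j\ge0$.

First we construct a connected $d$--fold cover $F'$ of $F$, in which $a$ and $a'$ are disjoint embedded arcs with connected complement. Tile $\HH^2$ by an ideal fundamental polygon for $\Pi$, with sides labelled by free generators and their inverses. Let $P$ be a finite connected union of tiles containing $a\cup a'$ in its interior. These arcs cut $P$ into three regions. Fix a generator $\xi$. By adding tiles, we can arrange that the first region has a free side labelled $\xi$, the middle one has free sides labelled $\xi^{-1}$ and $\xi$, and the last has a free side labelled $\xi^{-1}$. By adding further tiles elsewhere, we can give $P$ any large number $d$ of tiles. Pair the four chosen sides so as to connect the three regions. Each label occurs on the free sides as often as its inverse, so the pairing extends to all of them. This gives $F'$.

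Cut $F'$ along $a$ and $a'$. The element $g$ determines a proper homotopy in $N$ from $a$ to $a'$. Use two copies of this rectangle to join each side of $a$ to the opposite side of $a'$. The result is a proper map to $N$ of a connected oriented surface $X$. The two rectangles cancel as chains, so $[X]=d[F]$. Let $H$ be the image of $\pi_1X$ in $G$.

We claim that $H$ has an orbit on the circle which misses $J$. Let $U$ be the component of the complement of $\pi_1F'\cdot(a\cup a')$ in $\HH^2$ which contains the middle region of $P$. Its sides cut off open intervals of the circle, which we call \emph{gaps}. Let $\Lambda$ be the complement of the gaps. The lifts of the cut surface to the universal cover of $X$ are the vertices of a tree. To each vertex corresponds a translate of $\Lambda$ by an element of $H$, and the edges at that vertex correspond to its gaps.

Each gluing is given by $g$, composed on both sides with elements of $\pi_1F'$, and joins opposite sides of $a$ and $a'$. So the two gaps belonging to an edge are complementary intervals. Consequently, if a reduced path leaves a vertex through a gap, then all later translates of $\Lambda$ lie in the closure of that gap. Now the sets $g^{-j}\Lambda$, for $j\ge0$, form a ray in the tree. This ray leaves its $j$th vertex through the gap $g^{-j}I$, which contains $J$. A reduced path starting at $\Lambda$ follows the ray for finitely many steps, and then stops or leaves through some other gap. In both cases its final set misses $J$. Hence $H\Lambda\cap J=\emptyset$, proving the claim.

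If $H$ had finite index or were a virtual fibre group, it would contain a non-trivial normal subgroup of a finite index subgroup of $\Pi$. Every orbit of such a group on the circle is dense. So by (A), $H$ is geometrically finite and of infinite index. Lift $X$ to the cover $N'$ of Lemma \ref{extra}. Any boundary circle of the lift which lies on $T_0$ is null-homotopic. So the class of the lift is not fibred, and its image is $d[F]$.
\end{proof}

\begin{thm}\label{additive}
Every curve is a boundary curve of a QF surface. Moreover, there are a homomorphism $h\colon H_1(\bd N)\to\CC$ and an element $\e\in\CC$ with $2\e=0$, such that
$$\cl\g=h(\g)+\e\qquad\text{for every curve }\g.$$
\end{thm}

\begin{proof}
Given a curve $\a$, choose an independent curve $\b$ on the same torus, and apply Lemma \ref{extra} to the group $H$ they generate. By $(*)$, $H$ is the group of a boundary torus of $N'$, and $\a$ is primitive there. Using the retraction, intersection with $\a$ extends from $H$ to a class in $H^1(N')$ which vanishes on $T_0$. The dual class is not fibred, so Lemma \ref{nonfibred} gives the first assertion.

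For independent curves $\a,\b$ on one torus, put
$$e(\a,\b)=\cl{\a+\b}-\cl\a-\cl\b\in\CC.$$
Directly from the definition, $e(\a,-\a-\b)=e(\a,\b)$ and $e(-\a,-\b)=-e(\a,\b)$.

Let $S$ be a QF surface with boundary curves $\a_1,\dots,\a_r$, where $r\ge4$, and let $D$ be its constant from Lemma \ref{combine}. For each $i$, let $\b_i$ be any curve on the same torus as $\a_i$, at distance at least $D$ from $\R\a_i$. The main step is to prove that
\begin{equation}\label{key}
e(\a_1,\b_1)+e(\a_2,\b_2)=0.
\end{equation}
Replacing $\b_i$ by $-\a_i-\b_i$ changes neither $e(\a_i,\b_i)$ nor the distance. So we may assume that the intersection number $\b_1\cdot\a_1$ is positive and $\b_2\cdot\a_2$ is negative.

Form $Y$ by attaching to the $i$th boundary circle of $S$ the torus with group $P_i$ generated by $\a_i$ and $\b_i$. By Lemma \ref{combine} and (A), there is a finite cover $N'$ whose group retracts to $\pi_1Y\subset G$. Lemma \ref{combine} also shows that $P_i$ is the full stabiliser in $\pi_1Y$ of its cusp point, and that the $P_i$ are pairwise non-conjugate in $\pi_1Y$. By $(*)$ and the retraction, the $P_i$ are the groups of distinct boundary tori $T_1,\dots,T_r$ of $N'$. The surface $S$ lifts to $N'$, where its class has boundary $\a_i$ on $T_i$ and zero on every other torus.

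Any homomorphisms $\phi_i\colon P_i\to\Z$ with $\sum\phi_i(\a_i)=0$ extend over $Y$, and hence over $N'$ by the retraction. Dually, any classes $x_i\in H_1(T_i)$ with $\sum x_i\cdot\a_i=0$ are the components on these tori of $\bd z$, for some $z\in H_2(N',\bd N')$. Here intersection numbers are computed in the $T_i$, so $\b_1\cdot\a_1=1$ and $\b_2\cdot\a_2=-1$. We can therefore choose $z$ with the following boundary.
$$
\begin{array}{c|ccccc}
 & T_1 & T_2 & T_3 & T_4 & T_i\ (i>4)\\ \hline
\bd z & \b_1 & \b_2 & 0 & -\a_4 & 0\\
\bd(z+[S]) & \a_1+\b_1 & \a_2+\b_2 & \a_3 & 0 & \a_i
\end{array}
$$
Neither class is fibred, since each row contains a zero. The non-zero entries are primitive in their tori, and the two boundaries agree on all remaining tori of $N'$. Apply Lemma \ref{nonfibred} to both classes and subtract, to get
$$\cl{\a_1+\b_1}-\cl{\b_1}+\cl{\a_2+\b_2}-\cl{\b_2}+\sum_{i\ge3}\cl{\a_i}=0.$$
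Subtracting the relation $\sum_i\cl{\a_i}=0$ given by $S$ proves \eqref{key}.

Now fix $\b_2$ and vary $\b_1$. We see that $e(\a_1,\b)$ has a constant value $\e(\a_1)$ for all $\b$ far enough from $\R\a_1$. By the first assertion and Lemma \ref{covers}, this defines $\e(\a)$ for every curve $\a$. Relabelling in \eqref{key} gives $\e(\a_i)=-\e(\a_j)$ whenever $i\ne j$. Using three indices, it follows that all the $\e(\a_i)$ are equal and are killed by $2$.

In particular $\e(-\a)=-\e(\a)=\e(\a)$. By Lemma \ref{covers}, the curves $\a$ and $k\a$ lie on a common QF surface with at least four boundary circles, for any $k>0$. So $\e(\a)$ depends only on the slope of $\a$. By (C) and Lemma \ref{covers}, any two slopes have multiples on a common such surface. Hence $\e(\a)$ is a constant $\e$.

Put $h(\g)=\cl\g+\e$ for curves $\g$, and $h(0)=0$. Then $h(-\g)=-h(\g)$, and $h(\b+\a)=h(\b)+h(\a)$ whenever $\b$ is far enough from $\R\a$. Let $\a,\a'$ be curves on one torus with $\a+\a'\ne0$. Choose $\b$ very far from the three lines spanned by $\a$, $\a'$ and $\a+\a'$. Then
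$$h(\b)+h(\a+\a')=h(\b+\a'+\a)=h(\b)+h(\a')+h(\a).$$
So $h$ is a homomorphism on each $H_1(T)$, and extends to their direct sum.
\end{proof}

\section{The boundary map for essential surfaces}\label{sec5}

We can now prove the main theorem. The results of Section \ref{sec4} give a family of QF surfaces with the required boundary, together with pairs of cancelling curves. The results of Section \ref{sec3} remove these pairs.

\begin{thm}\label{main}
Let $M$ be an orientable cusped hyperbolic $3$--manifold of finite volume, and let $\G$ be an ideal triangulation with essential edges. Let $\g_1,\dots,\g_n$ be curves, where $n\ge1$ and repetitions are allowed. Choose a spinning direction for each, and put $x=\sum\g_i$. The following are equivalent.
\begin{enumerate}
\item $x\in L$ and $n\equiv q(x)$ mod $2$.
\item Some oriented essential surface has boundary exactly $\g_1,\dots,\g_n$.
\item Some oriented essential spun normal surface has exactly $n$ ends, which lie along $\g_1,\dots,\g_n$ and spin in the chosen directions.
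\end{enumerate}
If $H_1(N)$ has no $2$--torsion, the equivalence also holds when orientations of surfaces are disregarded, non-orientable surfaces are allowed, and $L$ is replaced by $K$.
\end{thm}

\begin{proof}
Clearly (3) implies (2). Assume (2). Then $x\in L$. Put the immersion in general position. The unordered pairs of distinct points with the same image form a compact 1--manifold, whose boundary is the set of double points of the boundary circles. So the number of these double points is even.

This parity is unchanged by regular homotopy, so we may compute it from perturbed geodesics. If $\g_i$ is $k_i$ times a primitive class, it has $k_i-1$ double points, and $k_i\equiv q(\g_i)$ mod 2. The curves $\g_i$ and $\g_j$ cross $|\g_i\cdot\g_j|$ times. Checking on $\Z_2^2$ shows that $q(y+y')\equiv q(y)+q(y')+y\cdot y'$. Hence
$$0\equiv\sum_i\big(q(\g_i)-1\big)+\sum_{i<j}\g_i\cdot\g_j\equiv q(x)-n\pmod 2,$$
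which proves (1). This count also applies to disconnected and non-orientable surfaces.

Now assume (1). By Lemma \ref{fibred}, some family of QF surfaces has boundary curves $\g'_1,\dots,\g'_{n'}$ with sum $x$. We have just seen that $n'\equiv q(x)\equiv n$. By Theorem \ref{additive},
$$\sum\cl{\g_i}=h(x)+n\e=h(x)+n'\e=\sum\cl{\g'_j}=0\quad\text{in }\CC.$$
So in $\Omega$, the element $\sum\cl{\g_i}$ is the total boundary of a family $S_1,\dots,S_m$ of QF surfaces. For each $i$, add to the family a QF surface with $\g_i$ in its boundary, together with an oppositely oriented copy. The group $\Omega$ is free abelian on one curve from each pair $\pm\g$. So the boundary circles of the family now consist of $\g_1,\dots,\g_n$ and some pairs of the form $\g,-\g$.

Next we enlarge the family so that it becomes connected once circles are paired. Choose a boundary curve $\a_j$ of each $S_j$. By (C) and Lemma \ref{covers}, there is a QF surface $S_0$ with distinct boundary circles $k_j\a_j$, for some non-zero integers $k_j$. By Lemma \ref{covers}, $S_j$ has a cover with three distinct boundary circles $\a_j$, $|k_j|\a_j$ and $\a_j$. Mark the first of these. Orient the cover so that the second is $-k_j\a_j$, and pair it with the circle $k_j\a_j$ of $S_0$.

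This gives a connected system with marked circles $\pm\a_j$ and at least one other unpaired circle. Take a second copy with the opposite orientation, and pair every unmarked unpaired circle with its copy. We obtain a connected system whose unpaired circles are exactly $\a_j$ and $-\a_j$, for $1\le j\le m$. Pair its circle $-\a_j$ with the circle $\a_j$ of $S_j$. The whole system is now connected, and has the same unpaired curves as the family $S_1,\dots,S_m$. Finally, pair off the remaining cancelling curves, leaving only $\g_1,\dots,\g_n$.

Join each pair by a tube of width at least the constant $D$ for this system, and push the tubes into the interior of $N$. The result is a connected, oriented, properly immersed surface. It is essential by Lemma \ref{combine}, since an essential arc lifts to a path between distinct boundary lines. This proves (2).

To prove (3), first apply Lemma \ref{spin} to each surface of the system. Spin the circles $\g_i$ in the chosen directions, and spin the two circles of each pair into opposite halves of their cylinder $T_\g$. After applying a covering translation of $T_\g\to T$ to one of these two halves, they overlap in an annulus as wide as we please. Join the two cores by this annulus, and discard the rest of the two ends. Near each point, the new surface agrees with one of the old surfaces or with $T_\g$. So after treating all pairs we have an immersed spun normal surface. Its core is properly homotopic to a tubed surface as above, with arbitrarily wide tubes, and is therefore essential.

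For the last assertion, a surface with the given boundary forces $x\in K$ and $n\equiv q(x)$. Conversely, suppose these conditions hold. The torsion subgroup of $H_1(N,\bd N)\cong H^2(N)$ is isomorphic to that of $H_1(N)$. The image of $x$ in $H_1(N)$ is twice some class, and that class maps to an element of $H_1(N,\bd N)$ killed by $2$, hence to zero. So it comes from $H_1(\bd N)$. Thus $x+2y\in L$ for some $y\in H_1(\bd N)$.

Add to our list two copies of each non-zero component $y_T$ of $y$. The longer list satisfies (1). Carry out the construction for it, and also join the two copies of each $y_T$ by a wide tube. Neither Lemma \ref{combine} nor the joining of ends requires a tube to respect orientations. So this gives the required surfaces.
\end{proof}

\begin{cor}\label{realise}
With $M$ and $\G$ as above, the values of the boundary map on orientable essential spun normal surfaces are exactly the elements of $L+2H_1(\bd N)$. If $H_1(N)$ has no $2$--torsion, this is the whole image of the boundary map.
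\end{cor}

\begin{proof}
An oriented surface with ends $\g_i$ has value $\sum\pm\g_i$, which is congruent mod 2 to $\sum\g_i\in L$. Conversely, consider $x-2y$ with $x\in L$. List the non-zero components $x_T$ of $x$, the pair $y_T,-y_T$ for each non-zero component of $y$, and one further pair $\a,-\a$. If necessary, correct the parity by adding a triple $\a,\b,-\a-\b$. Spin each $y_T$ so that it contributes $-y_T$, and every other curve so that it contributes itself. Now apply Theorem \ref{main}. In the absence of 2--torsion we saw above that $L+2H_1(\bd N)=K$, which is the image by Theorem \ref{image}.
\end{proof}

Taking $n=2$ and $n=1$ in Theorem \ref{main} gives the following. The first statement removes the finite index subgroup from the theorem of Baker and Cooper.

\begin{cor}
For every curve $\g$, some oriented essential surface has boundary exactly $\g,-\g$. A primitive curve is the entire boundary of an oriented essential surface if and only if it is null-homologous in $N$. \qed
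\end{cor}

\noindent{\bf Remarks}\quad The surfaces constructed contain tubes. So they have accidental parabolics, and are neither virtual fibres nor quasi-Fuchsian. We obtain no bound on their genus. If $H_1(N)$ has 2--torsion, the oriented statements above remain complete, but we have not decided whether classes of $K$ outside $L+2H_1(\bd N)$ come from non-orientable essential surfaces.

\section{The figure--8 knot complement and the Gieseking manifold}

We finish with the two examples treated in \cite{KR}. For the figure--8 knot complement, use Thurston's two-tetrahedron triangulation, whose edges are geodesics and so are essential. Write $(a,b)$ for $a$ meridians plus $b$ longitudes. Then $L$ is generated by $(0,1)$, and $K$ consists of the classes $(2a,b)$. This is the subgroup which Kang and Rubinstein found from the fundamental solutions.

By Theorem \ref{main}, if $b$ is odd, then $(2a,b)$ is the boundary class of an essential spun normal surface with a single end. This surface is necessarily non-orientable unless $a=0$. If $b$ is even and $(2a,b)\ne0$, one end is impossible by parity. Two ends suffice, along the curves $\pm(a,b/2)$. For instance, the curve $(0,3)$ bounds an essential surface on its own, whereas $(0,2)$ does not. The fibre cannot be made spun normal in this triangulation \cite{Ka}, but the theorem gives another orientable essential surface, with the same boundary $(0,1)$, which can.

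As a check on the parity condition, \cite{KR} exhibits a once-punctured Klein bottle and an immersed thrice-punctured sphere, both with boundary class $(-4,1)$. In each case $q=1$ and the number of ends is odd. Apart from the comments on the fibre and on these two surfaces, everything said here holds for every hyperbolic knot in $S^3$ and every ideal triangulation of its complement with essential edges.

The Gieseking manifold has one tetrahedron and one Klein bottle cusp, so $H^1(\bd N)\cong\Z$. The orientation class of the Klein bottle is the restriction of that of $N$. Hence $c=\kappa=1$ in Theorem \ref{image}, and the boundary map is onto. The index four reported in \cite{KR} refers to a different target group, namely $\Z\oplus\Z_2$. Explicitly, the only $Q$--matching equation is $-2x_1+x_2+x_3=0$, so $\CW$ has basis $(1,1,1)$, $(1,2,0)$. The first vector is the tetrahedral solution, which has zero boundary. The second therefore maps to a generator of $H^1(\bd N)$.

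\end{document}
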